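\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\theta}{\vartheta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Characterizing concentration points]{Necessary and sufficient
conditions for concentration in singularly perturbed elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Secchi and Squassina proved that a single spike of a singularly perturbed
quasi-linear equation can only form at what they called a weak-concentration
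point. We give sharper necessary conditions, for solutions which are merely
assumed to vanish away from a point. In the semi-linear case we show that
uniformly bounded solutions can only concentrate at weak-concentration
points, with no hypothesis on their energy, their shape or the rate of
concentration. Under nondegeneracy assumptions we prove the converse. As a
consequence, there can be a whole segment of concentration points none of
which is critical, even in the sense of Clarke, for the ground-state
function.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Fix $n\geq3$ and $1<p<n$. We study, as $\eps\to0$, the problem
\begin{equation}
\label{problem}
\tag{$P_\eps$}
\begin{cases}
-\eps^p\dvg(\alpha(x)\nabla\beta(\nabla u))+V(x)u^{p-1}=K(x)f(u)
&\text{in $\R^n$}\\
u>0&\text{in $\R^n$}
\end{cases}
\end{equation}
in the setting of Secchi and Squassina~\cite{ss}. Thus $\alpha,V,K$ are
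positive $C^1$ functions with bounded gradients, $\alpha$ and $K$ are
bounded, and $\alpha$ and $V$ have positive infimum. The function
$\beta\in C^1(\R^n)$ is strictly convex and positively $p$-homogeneous, with
\[
c_0|\xi|^p\leq\beta(\xi)\leq c_1|\xi|^p,\qquad
|\nabla\beta(\xi)|\leq c_2|\xi|^{p-1}.
\]
The function $f$ is $C^1$ on $(0,\infty)$ and vanishes on $(-\infty,0]$.
With $F(s)=\int_0^sf$, we require that, for some $p<q<p^*=np/(n-p)$ and some
$\theta>p$,
\[
\lim_{s\to0^+}\frac{f(s)}{s^{p-1}}=\lim_{s\to\infty}\frac{f(s)}{s^{q-1}}=0,
\qquad 0<\theta F(s)\leq f(s)s\quad\text{for $s>0$}.
\]
Solutions of~\eqref{problem} are weak solutions $u\in W^{1,p}(\R^n)$ with
$\int Vu^p<\infty$. Freezing the coefficients at $z\in\R^n$ gives the
functional
\[
I_z(v):=\alpha(z)\int_{\R^n}\beta(\nabla v)+\frac{V(z)}p\int_{\R^n}|v|^p
-K(z)\int_{\R^n}F(v).
\]
Let $G(z)$ be the set of its positive critical points in $W^{1,p}(\R^n)$
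(the bound-states), let $\Sigma(z):=\min_{G(z)}I_z$ be the ground-state
function, and let $S(z)\subset G(z)$ be the set where the minimum is
attained. By $\nabla_zI_z(v)$ we mean the gradient in $z$ with $v$ held
fixed.

The main theorem of~\cite[Theorem 2.6]{ss} deals with solutions whose
rescalings $u_\eps(z_0+\eps\,\cdot)$ converge strongly to a nonzero profile.
It states that $\nabla\alpha$, $\nabla V$, $\nabla K$ are linearly dependent
at $z_0$, that $z_0$ lies in the set $\mathfrak C$ of weak-concentration
points (see Definition~\ref{weakdef}), and that $\nabla\Sigma(z_0)=0$ if the
bound-state is unique. For semi-linear equations, \cite[Theorem 3.6]{ss} adds
that $0$ lies in the Clarke subdifferential $\partial\Sigma(z_0)$ when the
profile is a ground-state. Earlier necessary conditions are
in~\cite{abc,pompsec,wang,wangzeng}. The approach of~\cite{ss} was later
carried over to magnetic fields, systems and saturable
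nonlinearities~\cite{mmp,mps,pompsq,ss2}, and local Poho\v zaev identities
are now a standard tool for solutions with finitely many peaks~\cite{cpy}.
In the other direction, positive clusters of peaks have been constructed at
maxima and saddle points of the potential~\cite{bt,dr,kw}. To our knowledge,
the inclusion in $\mathfrak C$ has not been proved without control on the
number of peaks, and it has not been decided whether concentration can occur
at points of $\mathfrak C$ where no single profile is in equilibrium.

Our purpose is to address both questions. We only assume that the solutions
tend to zero away from $z_0$ and not near $z_0$
(Definition~\ref{concdef}). This allows clusters whose number of peaks
diverges, as well as layers which collapse onto $z_0$.

For all $p$ and $\beta$, we prove in Theorem~\ref{mainth} that
\[
\nabla\log\big(\alpha^{n/p}K^{1-n/p}\big)(z_0)
+\rho\,\nabla\log(V/K)(z_0)=0
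\quad\text{for some $0\leq\rho\leq\frac{\theta}{\theta-p}-\frac np$}.
\]
For pure powers we get $\nabla\Sigma(z_0)=0$, with no bound on the solutions
and no use of uniqueness. For general $f$ and bounded energy, we get a
balance law $\sum_j\nabla_zI_{z_0}(w_j)=0$ among finitely many bound-states.
This contains~\cite[Theorem 2.6]{ss} and extends the Clarke condition to the
quasi-linear case.

The principal results concern the semi-linear case. Theorem~\ref{necessary}
shows that $z_0\in\mathfrak C$ for every uniformly bounded concentrating
sequence, {\em with no bound on the energy}. Theorem~\ref{sufficient} is a
converse, obtained from chains of {\em different} bound-states which the
coefficients pull in opposite directions. Together they characterize the
concentration points under nondegeneracy assumptions
(Corollary~\ref{iff}). Theorem~\ref{example} then gives a segment of
concentration points on which $0\notin\partial\Sigma$.

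The tools of Section~2 are classical. In Section~3 we use moving
planes~\cite{gnn} in quantitative form, with Harnack's inequality in place
of the strong maximum principle, as in~\cite{abr,ccg}. Moving planes were
applied to blow-up without energy bounds by Chen and Lin~\cite{cl}, for the
scalar curvature equation. The step which we believe to be new is to move
all the tangent planes of a large sphere at once. This singles out one radial
peak in an otherwise unknown configuration, and gives a sign to the force
acting on it. The converse rests on a Lyapunov--Schmidt reduction of the kind
used in~\cite{dr,kw}; balanced chains of identical peaks appear
in~\cite{amw}. Nonuniqueness of bound-states for natural nonlinearities was
shown by D\'avila, del Pino and Guerra~\cite{dpg}, although our example does
not rely on their result.

\section{The Quasi-linear Case}

\subsection{Definitions and preliminary facts}

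\begin{definition}
\label{weakdef}
We set
\[
\mathfrak C_0:=\big\{z\in\R^n:\ 0\in\conv\{\nabla_zI_z(v):v\in G(z)\}\big\},
\]
and we define $\mathfrak C$ in the same way with the closed convex hull.
\end{definition}

By the separation theorem, $\mathfrak C$ is the set
of~\cite[Definition 2.1]{ss}. We have $\mathfrak C_0\subset\mathfrak C$, and
the two conditions agree at $z$ if $G(z)$ is finite up to translations.

\begin{definition}
\label{concdef}
Let $\eps_h\to0$, and let $u_h$ be positive weak solutions of the equation in
$(P_{\eps_h})$ in a fixed ball $B=B_r(z_0)$. The sequence $(u_h)$
{\em concentrates at $z_0$} if
\[
\liminf_{h\to\infty}\sup_Bu_h>0,\qquad
\lim_{h\to\infty}\sup_{B\setminus B_{r'}(z_0)}u_h=0
\quad\text{for all $0<r'<r$}.
\]
Its {\em energy} is
\[
J_h:=\eps_h^{-n}\int_{B_{r/2}(z_0)}
\Big(\eps_h^p\alpha\beta(\nabla u_h)+\frac Vpu_h^p-KF(u_h)\Big).
\]
\end{definition}

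We shall use~\cite[Theorem 3.2]{gs}: $S(z)$ is nonempty, and $\Sigma(z)$ is
the infimum of $\max I_z$ over the paths in $W^{1,p}(\R^n)$ which join $0$ to
$\{I_z<0\}$.

The next two lemmas concern the equation
\begin{equation}
\label{scaled}
-\dvg(\tilde\alpha(x)\nabla\beta(\nabla v))+\tilde V(x)v^{p-1}
=\tilde K(x)f(v),
\end{equation}
whose coefficients take values in a fixed interval $[1/\Lambda,\Lambda]$. Fix
any $\delta\in(0,1)$ such that $2\Lambda^2f(s)\leq s^{p-1}$ on $[0,\delta]$,
and write $Q(v):=|\nabla v|^p+|v|^p$.

\begin{lemma}
\label{local}
Let $v\geq0$ be a weak solution of~\eqref{scaled} in $B_R(x)$, $R\geq2$. Then
$v$ is continuous, and it is either positive or identically zero. Moreover:
\begin{itemize}
\item[(i)] if $\int_{B_1(x)}Q(v)\leq M$, then
$\sup_{B_{1/2}(x)}v\leq C_M\|v\|_{L^p(B_1(x))}$, and $v$ has a modulus of
continuity in $B_{1/4}(x)$ which depends only on $M$ and the data;
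\item[(ii)] if $v\leq\delta$ in $B_R(x)$, then
$\int_{B_1(x)}Q(v)+\sup_{B_{1/2}(x)}v\leq Ce^{-cR}$.
\end{itemize}
\end{lemma}
\begin{proof}
The lower order terms are bounded by $C(1+v^{q-p})v^{p-1}$. By Sobolev's
inequality, $v^{q-p}$ is controlled in $L^s$ for $s=p^*/(q-p)>n/p$. So the
first assertions and (i) follow from Serrin's local bound, Harnack inequality
and H\"older estimate~\cite[Theorems 1, 5, 8]{serrin}.

If $v\leq\delta$, testing with $\zeta^pv$ for a cut-off $\zeta$ gives
$\int\zeta^pQ(v)\leq C\int|\nabla\zeta|^pv^p$. Hence
$m(t):=\int_{B_t(x)}Q(v)$ satisfies $m(R-1)\leq CR^n$ and
$m(t)\leq C(m(t+1)-m(t))$ for $t\leq R-2$. Iterating, $m(1)\leq Ce^{-cR}$,
and we conclude by (i).
\end{proof}

\begin{lemma}
\label{split}
Let $r_h\in(0,\infty]$, $r_h\to\infty$, and let $v_h>0$ solve equations of
the form~\eqref{scaled} in $B_{2r_h}$, with $\int_{B_{r_h}}Q(v_h)$ bounded.
Suppose that $Z_h:=\{v_h\geq\delta\}$ is a nonempty subset of $B_{r_h/2}$.
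Suppose also that, for each $R$, the coefficients tend to
$\alpha(z),V(z),K(z)$ uniformly on $\{\dist(\cdot,Z_h)\leq R\}$. Then, along
a subsequence, there are $k\geq1$, $w_1,\dots,w_k\in G(z)$ and points
$y_h^j\in Z_h$ with diverging mutual distances such that
\[
\Big\|v_h-\sum_{j=1}^kw_j(\cdot-y_h^j)\Big\|_{W^{1,p}(B_{r_h})}\to0.
\]
The integrals over $B_{r_h}$ of $\tilde\alpha_h\beta(\nabla v_h)$,
$\tilde V_hv_h^p$ and $\tilde K_hF(v_h)$ tend to the sums of the
corresponding integrals of the $w_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{local}(i), $\int_{B_1(x)}Q(v_h)\geq c>0$ for $x\in Z_h$. So the
$2$-separated subsets of $Z_h$ have bounded cardinality. Along a subsequence,
$Z_h$ is therefore covered by $k$ balls of fixed radius whose centres
$y_h^j\in Z_h$ move apart. We may assume that $\hat v_h:=v_h(y_h^j+\cdot)$
converges, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, to some
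$w_j\in W^{1,p}(\R^n)$ with $w_j(0)\geq\delta$. Testing with
$\zeta(\hat v_h-w_j)$ shows that
\[
\big(\nabla\beta(\nabla\hat v_h)-\nabla\beta(\nabla w_j)\big)
\cdot\nabla(\hat v_h-w_j)\to0\quad\text{in $L^1_{\rm loc}$}.
\]
By strict convexity the gradients converge a.e., up to a subsequence. The
last expression dominates $c|\nabla\hat v_h|^p-C|\nabla w_j|^p$, so they
converge in $L^p_{\rm loc}$ by Vitali's theorem. Thus $w_j\in G(z)$.

Finally, apply Lemma~\ref{local}(ii) in the balls of centre $x\in B_{r_h}$
and radius $\frac12\dist(x,Z_h)$. It shows that the integral of
$Q(v_h)+F(v_h)$ over $B_{r_h}\setminus\bigcup_jB_R(y_h^j)$ is at most
$Ce^{-cR}$ for large $R$. The assertions follow.
\end{proof}

We need the Pucci--Serrin identity for weak solutions. It is proved
in~\cite{dms} for locally Lipschitz solutions. A known convexity argument
(see e.g.~\cite{ltw} for a recent use) makes that regularity unnecessary
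here.

\begin{lemma}
\label{identity}
Let $u\in W^{1,p}_{\rm loc}(\Omega)$ be a positive weak solution of the
equation in~\eqref{problem} in an open set $\Omega$, and let
$\mathcal L(x,s,\xi):=\eps^p\alpha(x)\beta(\xi)+V(x)s^p/p-K(x)F(s)$. Then,
for all $X\in C_c^\infty(\Omega,\R^n)$,
\begin{equation}
\label{ps}
\int_\Omega\Big(\sum_{i,j}\de_iX^j\,\de_{\xi_i}\mathcal L\,\de_ju
-(\dvg X)\mathcal L-X\cdot\de_x\mathcal L\Big)=0,
\end{equation}
where $\mathcal L$ and its derivatives are evaluated at $(x,u,\nabla u)$.
\end{lemma}
\begin{proof}
Let $u_t(x):=u(x+tX(x))$. By convexity and the equation,
\[
\eps^p\int\alpha\big(\beta(\nabla u_t)-\beta(\nabla u)\big)
\geq\int\big(Kf(u)-Vu^{p-1}\big)(u_t-u),
\]
with equality at $t=0$. The left side is differentiable at $t=0$, as the
change of variables $y=x+tX(x)$ shows. So is the right side, because $u$ is
locally bounded and $(u_t-u)/t\to X\cdot\nabla u$ in $L^p$. The two
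derivatives must agree:
\[
\eps^p\!\int\Big(\alpha\sum_{i,j}\de_iX^j\de_i\beta(\nabla u)\de_ju
-\dvg(\alpha X)\beta(\nabla u)\Big)
=\int\big(Kf(u)-Vu^{p-1}\big)X\cdot\nabla u.
\]
Integrating by parts on the right gives~\eqref{ps}.
\end{proof}

The coefficients will enter only through the functions
\[
a:=\log\big(\alpha^{n/p}K^{1-n/p}\big),\qquad b:=\log(V/K).
\]
For $v\in G(z)$ we also set
\[
\rho_z(v):=\frac{V(z)}{p\,I_z(v)}\int_{\R^n}v^p,\qquad
\bar\rho:=\frac\theta{\theta-p}-\frac np.
\]

\begin{lemma}
\label{sigma}
For every $z\in\R^n$:
\begin{itemize}
\item[(i)] if $v\in G(z)$, then $I_z(v)>0$, $0<\rho_z(v)\leq\bar\rho$, and
\begin{equation}
\label{force}
\nabla_zI_z(v)=I_z(v)\big(\nabla a(z)+\rho_z(v)\nabla b(z)\big);
\end{equation}
moreover $\rho_z(v)=\bar\rho$ if and only if $f(v)v\equiv\theta F(v)$;
\item[(ii)] $\Sigma$ is locally Lipschitz, $S(z)$ is compact up to
translations, and
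\[
\partial\Sigma(z)=\conv\{\nabla_zI_z(v):v\in S(z)\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $A=\alpha(z)\int\beta(\nabla v)$, $N=V(z)\int v^p/p$, $P=K(z)\int F(v)$
and $E=A+N-P$. Use~\eqref{ps} with frozen coefficients and $X=\zeta(x/R)x$,
where $\zeta$ is a cut-off and $R\to\infty$. Also test the equation with $v$.
We get
\begin{equation}
\label{two}
(n-p)A=n(P-N),\qquad p(A+N)\geq\theta P,
\end{equation}
with equality in the second relation exactly when $f(v)v\equiv\theta F(v)$.
These relations amount to $A=\frac npE$, $P=N+\frac{n-p}pE$ and
$N\leq\bar\rho E$. Hence
\begin{equation}
\label{algebra}
A\nabla\log\alpha+N\nabla\log V-P\nabla\log K=E\nabla a+N\nabla b,
\end{equation}
and (i) follows.

Let $v\in S(z)$. As in~\cite{gs,jt}, we estimate $\Sigma(y)$ by the maximum
of $I_y$ on the path $t\mapsto v(\cdot/t)$. The result is
\[
\Sigma(y)\leq\Sigma(z)\,e^{a(y)-a(z)}
\Big[1-\frac{p\,\rho_z(v)}{n-p}\big(e^{b(y)-b(z)}-1\big)\Big]^{1-n/p},
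\]
provided that the bracket is positive. Since $\rho_z(v)\leq\bar\rho$ and $y$,
$z$ can be exchanged, $\log\Sigma$ is locally Lipschitz. The right side
equals $\Sigma(z)+\nabla_zI_z(v)\cdot(y-z)+o(|y-z|)$. Therefore
$\nabla_zI_z(v)\in-\partial(-\Sigma)(z)=\partial\Sigma(z)$, and
$\nabla_zI_z(v)=\nabla\Sigma(z)$ if $\Sigma$ is differentiable at $z$.

Now let $z_h\to z$ and $v_h\in S(z_h)$. By the relations above, $(v_h)$ is
bounded in $W^{1,p}(\R^n)$, and $\sup v_h>\delta$ by Lemma~\ref{local}(ii).
Lemma~\ref{split} with $r_h=\infty$ gives
$\Sigma(z)=\sum_jI_z(w_j)\geq k\Sigma(z)$. So $k=1$, and a subsequence of
translates of $v_h$ converges to an element of $S(z)$. This proves
compactness. It also proves the remaining inclusion, because
$\partial\Sigma(z)$ is the convex hull of the limits of gradients
$\nabla\Sigma(z_h)$ with $z_h\to z$ \cite[Theorem 2.5.1]{clarke}.
\end{proof}

\subsection{Necessary conditions for concentration}

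\begin{theorem}
\label{mainth}
Let $(u_h)$ concentrate at $z_0$.
\begin{itemize}
\item[(a)] There is $\rho\in[0,\bar\rho]$ such that
$\nabla a(z_0)+\rho\nabla b(z_0)=0$.
\vskip3pt
\item[(b)] If $f(s)=s^{\theta-1}$, then $\Sigma$ is a constant multiple of
$e^{a+\bar\rho b}$ and $\nabla\Sigma(z_0)=0$.
\vskip3pt
\item[(c)] If $(J_h)$ is bounded, a subsequence of $u_h(z_0+\eps_h\,\cdot)$
splits, as in Lemma~\ref{split}, into profiles $w_1,\dots,w_k\in G(z_0)$, and
\[
J_h\to\sum_{j=1}^kI_{z_0}(w_j),\qquad\sum_{j=1}^k\nabla_zI_{z_0}(w_j)=0.
\]
In particular $z_0\in\mathfrak C_0$.
\vskip3pt
\item[(d)] If $J_h\to\Sigma(z_0)$, or if $(J_h)$ is bounded and
$G(z_0)=S(z_0)$, then $0\in\partial\Sigma(z_0)$. If in addition the
ground-state at $z_0$ is unique up to translations, then $\Sigma$ is
differentiable at $z_0$ and $\nabla\Sigma(z_0)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $v_h(x):=u_h(z_0+\eps_hx)$, $r_h:=r/(2\eps_h)$ and
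$Z_h:=\{v_h\geq\delta\}$. Then $\eps_hZ_h$ shrinks to $0$. Moreover
$Z_h\neq\emptyset$ for large $h$, since otherwise Lemma~\ref{local}(ii) would
give $\sup_Bu_h\to0$ along a subsequence. The same lemma gives, for every
$r'>0$,
\begin{equation}
\label{tail}
\eps_h^{-n}\int_{B_{r/2}(z_0)\setminus B_{r'}(z_0)}
\big(\eps_h^p|\nabla u_h|^p+u_h^p+f(u_h)u_h\big)\to0.
\end{equation}
Write $J_h=A_h+N_h-P_h$ according to the three terms in its definition, and
let $M_h:=A_h+N_h$. By Lemma~\ref{local}(i), $M_h\geq c>0$.

Let $\zeta\in C_c^\infty(B_{r/2}(z_0))$ be equal to $1$ near $z_0$. Testing
the equation with $\zeta u_h$ and using~\eqref{tail}, we find
\begin{equation}
\label{nehari}
pM_h\geq\theta P_h+o(1),
\end{equation}
with equality for the pure power. Next take $X=\zeta(x)(x-z_0)$ and
$X=\zeta e_i$ in~\eqref{ps}. By~\eqref{tail} and the continuity of the
gradients of the coefficients,
\begin{gather*}
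(n-p)A_h-n(P_h-N_h)=o(M_h),\\
A_h\nabla\log\alpha(z_0)+N_h\nabla\log V(z_0)-P_h\nabla\log K(z_0)=o(M_h).
\end{gather*}
Along a subsequence, $(A_h,N_h,P_h)/M_h$ tends to a triple $(A,N,P)$ which
satisfies~\eqref{two} and $A+N=1$. So $E:=A+N-P$ is positive and
$N\leq\bar\rho E$. By~\eqref{algebra}, (a) holds with $\rho=N/E$.

For the pure power we have $\rho=\bar\rho$. Also
$\nabla\log\Sigma=\nabla a+\bar\rho\nabla b$ everywhere, by
Lemma~\ref{sigma}. This proves (b).

If $(J_h)$ is bounded, so is $(M_h)$, by~\eqref{nehari}. Then
Lemma~\ref{split} applies, and (c) follows by passing to the limit in the
last displayed identity. Under either hypothesis of (d), all the $w_j$ are
ground-states, so $0\in\partial\Sigma(z_0)$ by Lemma~\ref{sigma}(ii). If the
ground-state is unique, then $\partial\Sigma(z_0)$ is a single point, which
implies differentiability~\cite[Proposition 2.2.4]{clarke}.
\end{proof}

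\begin{remark}
If $u_h(z_0+\eps_h\,\cdot)$ converges in $W^{1,p}(\R^n)$ to a nonzero limit,
Lemma~\ref{local}(i) shows that $(u_h)$ concentrates at $z_0$, and its energy
is bounded. Thus~\cite[Theorem 2.6]{ss} corresponds to the case $k=1$.
Assertion (b) was obtained in~\cite[Theorem 2.11]{ss} for the $p$-Laplacian
with $p\leq2$ and concentration at scale $\eps_h$.
\end{remark}

\section{The Semi-linear Case}

From now on $p=2$, $\beta(\xi)=|\xi|^2/2$ and $f\in C^1([0,\infty))$, so that
$f'(0)=0$. The equation reads
\begin{equation}
\label{semi}
-\eps^2\dvg(\alpha(x)\nabla u)+V(x)u=K(x)f(u).
\end{equation}

\subsection{A necessary condition without energy bounds}
Set
\[
g(z,s):=\frac{K(z)f(s)-V(z)s}{\alpha(z)},\qquad
\mathcal G(z,s):=\int_0^sg(z,t)\,dt,\qquad\mathbf d:=\nabla\log\alpha.
\]
We begin by excluding monotone limit profiles, by a weighted form of the
Hamiltonian identity (cf.~\cite{gui}).

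\begin{lemma}
\label{front}
For fixed $z$, the equation $-\Delta v=g(z,v)$ has no bounded positive
solution in $\R^n$ such that $\de_1v\leq0$ and $v\to0$ as $x_1\to+\infty$.
\end{lemma}
\begin{proof}
Suppose that $v$ is such a solution, and drop $z$ from the notation. Since
$|\Delta v|\leq Cv$, Harnack's inequality and gradient estimates give
$|\nabla v|\leq Cv$. As $x_1\to-\infty$, $v$ converges in $C^1_{\rm loc}$ to
a bounded positive solution $\bar v(x')$ in $\R^{n-1}$. For $\kappa>0$, let
$\zeta(x')=e^{-\kappa|x'|}$ and
\[
\mathcal H(x_1):=\int_{\R^{n-1}}\zeta
\Big(\tfrac12|\nabla'v|^2-\tfrac12(\de_1v)^2-\mathcal G(v)\Big)dx'.
\]
Then $\mathcal H(+\infty)=0$ and
$\mathcal H'=-\int\de_1v\,\nabla'\zeta\cdot\nabla'v$. Hence
$|\mathcal H'|\leq-C\kappa\int\zeta v\,\de_1v$, and
$\mathcal H(-\infty)\leq C\kappa\int\zeta\bar v^2$.

On the other hand, testing the equation for $\bar v$ with $\zeta\bar v$ gives
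$\int\zeta g(\bar v)\bar v\leq\int\zeta|\nabla\bar v|^2
+C\kappa\int\zeta\bar v^2$. Since
$\mathcal G(s)\leq\frac1\theta g(s)s-(\frac12-\frac1\theta)\frac V\alpha s^2$,
we obtain
\[
\mathcal H(-\infty)\geq
\Big[\Big(\frac12-\frac1\theta\Big)\frac V\alpha-C\kappa\Big]
\int\zeta\bar v^2.
\]
The two estimates are incompatible for small $\kappa$.
\end{proof}

\begin{proposition}
\label{outer}
Let $(u_h)$ concentrate at $z_0$, with $\sup_h\|u_h\|_{L^\infty(B)}<\infty$.
Then, for every unit vector $\nu$, there is $v\in G(z_0)$ such that
$\nabla_zI_{z_0}(v)\cdot\nu\leq0$.
\end{proposition}
\begin{proof}
We take $z_0=0$ and $\nu=e_1$, write $\eps=\eps_h$, and pass to subsequences
freely. Let $\zeta\in C_c^\infty(B_{r/2})$ satisfy $0\leq\zeta\leq1$ and
$\zeta=1$ on $B_{r/4}$. Set $v_h(x):=(\zeta u_h)(\eps x)$ on $\R^n$. Modify
$g$ and $\mathbf d$ for $|z|>r/2$, by composing them with a smooth compactly
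supported map $\R^n\to B_r$ which is the identity on $B_{r/2}$. By
Lemma~\ref{local}(ii) and elliptic estimates, $v_h\in W^{2,s}(\R^n)$ for all
$s<\infty$, the sequence $(v_h)$ is bounded in $C^{1,1/2}(\R^n)$, and
\[
-\Delta v_h=g(\eps x,v_h)+\eps\,\mathbf d(\eps x)\cdot\nabla v_h+o(\eps)
\quad\text{uniformly in $\R^n$}.
\]
On the range of the $v_h$ we have $|\nabla_zg|\leq Cs$ and
$|\de_sg|\leq\Lambda_1$. Decreasing $\delta$, we may assume that
$\de_sg\leq-\kappa<0$ for $0\leq s\leq\delta$. As in the proof of
Theorem~\ref{mainth}, $Z_h:=\{v_h\geq\delta\}$ is nonempty and contained in a
ball $B_{R_h}$, with $R_h\geq1$ and $\eps R_h\to0$. By Lemma~\ref{local}(ii),
\begin{equation}
\label{decay}
v_h(x)\leq Ce^{-c\,\dist(x,Z_h)}.
\end{equation}

Let $L_h:=(R_h/\eps)^{1/2}$, so that $R_h\ll L_h\ll1/\eps$, and set
\[
O_h:=-L_he_1,\qquad\bar\lambda_h:=\max_{x\in Z_h}|x-O_h|=L_h+O(R_h).
\]
For a unit vector $\omega$ and $\lambda\in\R$, define
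\begin{gather*}
t(x):=(x-O_h)\cdot\omega-\lambda,\qquad x^*:=x-2t(x)\omega,\\
w_{\omega,\lambda}(x):=v_h(x^*)-v_h(x).
\end{gather*}
Then $w=w_{\omega,\lambda}$ satisfies $-\Delta w=c_hw+\eps\sigma_h$, where
\begin{align*}
c_h(x)&=\int_0^1\de_sg\big(\eps x^*,v_h(x)+\tau w(x)\big)\,d\tau,\\
\sigma_h(x)&=\frac{g(\eps x^*,v_h(x))-g(\eps x,v_h(x))}\eps\\
&\qquad+\mathbf d(\eps x^*)\cdot\nabla v_h(x^*)
-\mathbf d(\eps x)\cdot\nabla v_h(x)+o(1).
\end{align*}
In particular $|\sigma_h|\leq C(1+|t|v_h)$. Define $\eta>0$ by
$2\eta^{-2}=2\Lambda_1+\kappa$. Call the pair $(\omega,\lambda)$
{\em blocked} if there is $x\in Z_h$ with $t(x)\geq\eta$ and
$w_{\omega,\lambda}(x)\leq0$.

\vskip3pt
\noindent
{\em Step 1: if $(\omega,\lambda)$ is not blocked and
$\lambda\geq\bar\lambda_h-D$, then $w_{\omega,\lambda}\geq-C_D\eps$ in
$\{t>0\}$.}
We have $Z_h\subset\{t\leq D\}$, so $|\sigma_h|\leq C_D$ in $\{t>0\}$
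by~\eqref{decay}. The open set $\Omega:=\{t>0,\ w<0\}$ is bounded, and $w=0$
on $\de\Omega$. At a point of $\Omega$ with $t\geq\eta$ we have
$v_h(x^*)<v_h(x)<\delta$, whence $c_h\leq-\kappa$. Therefore
$\Phi:=2-((1-t/\eta)^+)^2$ satisfies
\[
1\leq\Phi\leq2,\qquad-\Delta\Phi-c_h\Phi\geq\kappa\quad\text{in $\Omega$}.
\]
So the maximum principle holds for $\Delta+c_h$ in $\Omega$, and it gives
$w\geq-C_D\eps\Phi/\kappa$.

\vskip3pt
\noindent
{\em Step 2: the critical sphere.}
Since $v_h$ has compact support, pairs with $\lambda$ very negative are
blocked. The blocked pairs form a closed set on which
$\lambda\leq\bar\lambda_h-\eta$. Let $(\omega_h,\lambda_h)$ be a blocked pair
with the largest possible $\lambda$, and let $x_h\in Z_h$ be a point which
blocks it.

We claim that $\bar\lambda_h-\lambda_h$ is bounded. If not, choose
$\bar x_h=O_h+\bar\lambda_h\bar\omega_h\in Z_h$ with $|\bar\omega_h|=1$, and
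note that $\bar\omega_h\to e_1$. The functions $v_h(\bar x_h+\cdot)$ converge
to a bounded positive solution of $-\Delta v=g(0,v)$, which tends to $0$ as
$x_1\to+\infty$ by~\eqref{decay}. For each fixed $D\in\R$, Step~1 applies to
$(\bar\omega_h,\bar\lambda_h-D)$ when $h$ is large. So the limit is
nonincreasing in $x_1$, contrary to Lemma~\ref{front}.

By the claim, Step~1 and continuity in $\lambda$,
\begin{equation}
\label{all}
w_{\omega,\lambda_h}\geq-C\eps\quad\text{in $\{t>0\}$, for every unit vector
$\omega$}.
\end{equation}
Moreover $\eps\lambda_h\to0$. Since $(x_h-O_h)\cdot\omega_h\geq\lambda_h$, we
also have $\omega_h\to e_1$.

\vskip3pt
\noindent
{\em Step 3: passage to the limit.}
Use orthonormal coordinates $y$ whose origin is the projection of $x_h$ on
the plane of $(\omega_h,\lambda_h)$, whose first axis is $\omega_h$, and
whose axes converge to the original ones. Then $x_h$ has coordinates
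$t_he_1$, with $\eta\leq t_h\leq C$. In these coordinates $v_h\to v$ in
$C^1_{\rm loc}$, where $v$ is a bounded positive solution of
$-\Delta v=g(0,v)$ and $v\leq Ce^{-cy_1}$.

The functions $W_h:=w_{\omega_h,\lambda_h}/\eps$ are odd in $y_1$. In
$\R^n_+:=\{y_1>0\}$ they satisfy
\[
|\Delta W_h+c_hW_h|\leq C,\qquad W_h\geq-C,\qquad W_h(t_he_1)\leq0.
\]
Harnack's inequality, applied to $W_h+C$, bounds them on compact subsets of
$\R^n_+$. They are also locally bounded up to $\{y_1=0\}$. Indeed, on a
half-ball of small fixed radius, $W_h$ differs by a bounded amount from the
solution of $\Delta\hat W+c_h\hat W=0$ with boundary values $W_h^+$. This
solution is nonnegative and vanishes on the flat boundary. By the Harnack
inequality up to the boundary~\cite{bcn}, on the concentric half-ball of half
the radius it is at most a constant times its value at a fixed interior
point.

It follows that $v$ is even in $y_1$ and that $W_h\to W$ in
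$C^1_{\rm loc}(\R^n)$. Here $W$ is odd in $y_1$, $W\geq-C$ in $\R^n_+$, and
\begin{equation}
\label{lin}
-\Delta W-c_\infty W=\sigma:=-2y_1\,\de_{z_1}g(0,v)-2\mathbf d_1(0)\,\de_1v,
\end{equation}
with $c_\infty:=\de_sg(0,v)$. Step~1, applied to $(\omega_h,\lambda_h+\tau)$
for each $\tau>0$, also gives $\de_1v\leq0$ in $\R^n_+$.

\vskip3pt
\noindent
{\em Step 4: $v$ is radial.}
In the new coordinates $O_h=\pi_h-\lambda_he_1$, with $\pi_h\perp e_1$. Let
$s_h:=1/(1+|\pi_h|)$. We may assume that $s_h\to s$ and $s_h\pi_h\to\pi$,
where $s+|\pi|=1$. Fix $T\in\R$ and a unit vector $\xi\perp e_1$. We
use~\eqref{all} with
\[
\omega=e_1\cos\phi+\xi\sin\phi,\qquad\phi=Ts_h\eps.
\]
Since $\lambda_h\phi^2=o(\eps)$, for fixed $y\in\R^n_+$ we have
\begin{align*}
t(y)&=y_1\cos\phi+(y-\pi_h)\cdot\xi\,\sin\phi-\lambda_h(1-\cos\phi)\\
&=y_1+\phi\,(y-\pi_h)\cdot\xi+o(\eps).
\end{align*}
The reflected point is thus
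\[
(-y_1,y')-2\phi\big[((y-\pi_h)\cdot\xi)\,e_1+y_1\xi\big]+o(\eps).
\]
Divide~\eqref{all} by $\eps$ and let $h\to\infty$. As $v$ is even in $y_1$,
we get
\[
W(y)+2T\big[((sy-\pi)\cdot\xi)\,\de_1v(y)-sy_1\,\de_\xi v(y)\big]\geq-C.
\]
Since $T$ is arbitrary, the bracket vanishes. If $s=0$, the choice $\xi=\pi$
gives $\de_1v\equiv0$, which is impossible. So $s>0$, and $\nabla v(y)$ is
parallel to $y-\pi/s$. Hence $v$ is radial about $\pi/s$. In particular $v$
and $\nabla v$ decay exponentially in all directions, and $v\in G(0)$.

\vskip3pt
\noindent
{\em Step 5: the sign of the force.}
Let $\psi:=-\de_1v$. Then $-\Delta\psi=c_\infty\psi$, and $\psi\geq0$ in
$\R^n_+$. By symmetry and integration by parts,
\[
\int_{\R^n_+}\sigma\psi=-\int_{\R^n}\de_{z_1}\mathcal G(0,v)
+\frac{\mathbf d_1(0)}n\int_{\R^n}|\nabla v|^2
=\frac{\nabla_zI_0(v)\cdot e_1}{\alpha(0)}.
\]
The last equality uses
$\int\mathcal G(0,v)=\frac{n-2}{2n}\int|\nabla v|^2$, which is the first
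relation in~\eqref{two}. It remains to show that
$\int_{\R^n_+}\sigma\psi\leq0$, although we have no upper bound for $W$ at
infinity.

In $\R^n_+$ the negative part $W^-$ is bounded and satisfies
$-\Delta W^-\leq C$, and it vanishes on the boundary. Comparison with a
multiple of $y_1(2-y_1)$ in the strip $0<y_1<1$ gives $W\geq-Cy_1$ in
$\R^n_+$. Also $c_\infty W\leq C$ in $\R^n_+$, because $c_\infty<0$ outside a
compact set.

For $\tau>0$, the function $\psi_\tau:=(\psi-\tau)^+$ has compact support in
$\R^n_+$. By Kato's inequality,
$\mu_\tau:=\Delta\psi_\tau+c_\infty\psi\,1_{\{\psi>\tau\}}$ is a nonnegative
measure. Testing~\eqref{lin} with $\psi_\tau$, we find
\begin{align*}
\int\sigma\psi_\tau
&=-\int W\,d\mu_\tau+\tau\int_{\{\psi>\tau\}}c_\infty W
\leq C\int y_1\,d\mu_\tau+C\tau|\{\psi>\tau\}|\\
&=C\int_{\{\psi>\tau\}}y_1c_\infty\psi+C\tau|\{\psi>\tau\}|.
\end{align*}
As $\tau\to0$, the last term vanishes because $\psi\in L^1$. The integral
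before it tends to
\[
-\int_{\R^n_+}y_1\,\de_1\big[g(0,v)\big]=\int_{\R^n_+}g(0,v)
=-\frac12\int_{\R^n}\Delta v=0.
\]
Thus $\int_{\R^n_+}\sigma\psi\leq0$, as required.
\end{proof}

\begin{theorem}
\label{necessary}
Let $(u_h)$ be a sequence of solutions of~\eqref{semi} which concentrates at
$z_0$ and is bounded in $L^\infty(B)$. Then
$z_0\in\mathfrak C_0\subset\mathfrak C$. In particular,
$0\in\partial\Sigma(z_0)$ if $G(z_0)=S(z_0)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{mainth}(a) and~\eqref{force}, the vectors
$\nabla_zI_{z_0}(v)$, $v\in G(z_0)$, are all multiples of one unit vector
$\nu$. Proposition~\ref{outer}, applied to $\nu$ and $-\nu$, shows that $0$
is a convex combination of two of them. The last assertion follows from
Lemma~\ref{sigma}(ii).
\end{proof}

\begin{remark}
The $L^\infty$ bound is automatic if $f(s)/s^{m-1}$ has a finite positive
limit at infinity for some $2<m<2^*$. Indeed, the maximum points of $u_h$
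tend to $z_0$, so the interior blow-up argument of Gidas and
Spruck~\cite{gsp} applies.
\end{remark}

\subsection{Sufficient conditions for concentration}
In the rest of the paper, $f'$ is locally H\"older continuous on
$[0,\infty)$. We fix a H\"older exponent $\gamma\leq\min\{1/2,2/(n-2)\}$.
By~\cite{gnn}, every bound-state is radial, with negative radial derivative,
about some point, which we take to be the origin.

\begin{definition}
A bound-state $v\in G(z_0)$ is {\em nondegenerate} if the kernel of
$-\alpha(z_0)\Delta+V(z_0)-K(z_0)f'(v)$ in $H^1(\R^n)$ is spanned by
$\de_1v,\dots,\de_nv$.
\end{definition}

Let $v_1,\dots,v_k\in G(z_0)$ be nondegenerate, with repetitions allowed. We
apply the implicit function theorem among the radial functions of
$H^1\cap C_0$. It continues each $v_i$ to a $C^1$ branch of nondegenerate
bound-states $v_{i,z}\in G(z)$, for $z$ in a closed ball $D_0$ centred at
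$z_0$. We set
\[
\Sigma_i(z):=I_z(v_{i,z}),\qquad\text{so that}\qquad
\nabla\Sigma_i(z)=(\nabla_zI_z)(v_{i,z}).
\]
Let $\mu=\mu(z):=(V(z)/\alpha(z))^{1/2}$ and
$\Psi_z(t):=t^{-(n-1)/2}e^{-\mu t}$. We recall the classical asymptotics
(cf.~\cite{gnn}), which hold uniformly for $z\in D_0$:
\begin{equation}
\label{asym}
\begin{gathered}
v_{i,z}+|\nabla v_{i,z}|+|D^2v_{i,z}|\leq C\Psi_z(1+|x|),\qquad
|\nabla v_{i,z}|\leq Cv_{i,z},\\
\nabla v_{i,z}(x)=-(c(z)+o(1))\,b_i(z)\Psi_z(|x|)\frac x{|x|}
\quad\text{as $|x|\to\infty$}.
\end{gathered}
\end{equation}
Here $b_i(z):=K(z)\int f(v_{i,z})e^{\mu x_1}>0$, and $c(z)>0$ is continuous
and independent of $i$. Indeed, comparison gives
$f(v_{i,z})\leq Ce^{-(1+\gamma/2)\mu|x|}$, and $v_{i,z}$ is the convolution
of $K(z)f(v_{i,z})/\alpha(z)$ with the fundamental solution of
$-\Delta+\mu^2$.

\begin{proposition}
\label{chain}
Let $T_i:=\nabla\Sigma_1+\dots+\nabla\Sigma_i$, and let $D\subset D_0$ be an
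open ball such that $T_k\neq0$ on $\de D$ and $\deg(T_k,D,0)\neq0$. Suppose
that, for some unit vector $\nu$,
\begin{equation}
\label{cone}
T_i(z)\cdot\nu>\tfrac34|T_i(z)|\quad
\text{whenever $i<k$, $z\in D$ and $T_k(z)=0$}.
\end{equation}
Then, for all small $\eps$, there are a solution $u_\eps$ of~\eqref{problem},
a point $z_\eps\in D$ and points $y_i^\eps=O(|\log\eps|)$ with diverging
mutual distances, such that $T_k(z_\eps)\to0$ and
\[
u_\eps(z_\eps+\eps\,\cdot)-\sum_{i=1}^kv_{i,z_\eps}(\cdot-y_i^\eps)\to0
\quad\text{in $H^1(\R^n)\cap L^\infty(\R^n)$}.
\]
\end{proposition}
\begin{proof}
We modify $f$ above the level $1+\sup_{i,z}\|v_{i,z}\|_\infty$, so that $f'$
becomes bounded and globally $\gamma$-H\"older continuous. The symbol
$\tilde\eps$ stands for $\eps|\log\eps|^C$, where $C$ may change from line to
line.

\vskip3pt
\noindent
{\em Step 1: the approximate solution.}
Choose a bounded open set $\mathcal O$ which contains all the vectors
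$T_i(z)$ in~\eqref{cone} and whose closure lies in
$\{\tau:\tau\cdot\nu>\frac34|\tau|\}$. The parameters are
$(z,\tau_1,\dots,\tau_{k-1})$ in the closure of
$\mathcal P:=D\times\mathcal O^{k-1}$. All estimates below are uniform in
them. Define
\[
y_1=0,\qquad y_{i+1}=y_i+\ell_i\frac{\tau_i}{|\tau_i|},\qquad
c(z)b_i(z)b_{i+1}(z)\Psi_z(\ell_i)=\eps|\tau_i|.
\]
Then $\mu\ell_i=|\log\eps|+O(\log|\log\eps|)$. Hence
$e^{-\mu|y_i-y_j|}\leq\tilde\eps$ for $i\neq j$, and
$e^{-\mu|y_i-y_j|}\leq\eps^{4/3}$ for $|i-j|\geq2$. Set
\begin{gather*}
U_i:=v_{i,z}(\cdot-y_i),\qquad U:=\sum_iU_i,\qquad r_i:=U-U_i,\\
d(x):=\min_i|x-y_i|,\qquad m:=\min\{e^{(1-\gamma)\mu d},\eps^{-1/2}\}.
\end{gather*}
Write $\alpha_\eps(x)=\alpha(z+\eps x)$, and similarly $V_\eps$, $K_\eps$. We
look for critical points of
\[
\mathcal J(u):=\tfrac12\|u\|^2-\int K_\eps F(u),\qquad
\|u\|^2:=\int\big(\alpha_\eps|\nabla u|^2+V_\eps u^2\big).
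\]
For functions $\phi$ and functionals $\mathcal E$ we use the norms
\[
\|\phi\|_*:=\|\phi/m\|,\qquad
\|\mathcal E\|_{**}:=\sup_{\|\chi\|\leq1}\mathcal E[\chi/m].
\]
We have $\mathcal J'(U)=\mathcal E_1+\mathcal E_2$, where
$\mathcal E_2=-K(z)\big(f(U)-\sum_if(U_i)\big)$ and
\[
\mathcal E_1[\chi]=\int(\alpha_\eps-\alpha(z))\nabla U\cdot\nabla\chi
+(V_\eps-V(z))U\chi-(K_\eps-K(z))f(U)\chi.
\]
Since the coefficients are Lipschitz, $\|\mathcal E_1\|_{**}\leq\tilde\eps$.
Where $d=|x-y_i|$, we have $|\mathcal E_2|\leq Ce^{-\gamma\mu d}r_i$ and
\[
r_i\leq\min\{Ce^{-\mu d},\tilde\eps e^{\mu d}\}\leq\tilde\eps^{1/2}.
\]
Thus $|\mathcal E_2|/m\leq\tilde\eps$ on the set $\{m<\eps^{-1/2}\}$, which
has measure $O(|\log\eps|^n)$, and
$|\mathcal E_2|/m\leq\tilde\eps e^{-\gamma\mu d}$ elsewhere. Therefore
$\|\mathcal J'(U)\|_{**}\leq\tilde\eps$.

\vskip3pt
\noindent
{\em Step 2: the linear problem.}
Fix a nonzero radial function $\zeta\geq0$ in $C_c^\infty(B_1)$. Let
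$Y_l:=x_l\zeta$ and $Y_{il}:=Y_l(\cdot-y_i)$. The matrix
$(\int Y_l\,\de_{l'}v_{i,z})_{l,l'}$ is a negative multiple of the identity.
Let $L:=\mathcal J''(U)$. We claim that, for small $\eps$, the problem
\[
L\phi=\mathcal E+\sum_{i,l}\lambda_{il}Y_{il},\qquad
\int\phi Y_{il}=0\quad\text{for all $i,l$},
\]
has a unique solution, and that $\|\phi\|_*+|\lambda|\leq C\|\mathcal E\|_{**}$.
By the Fredholm alternative it is enough to prove the estimate.

On the support of $\nabla m$ we have $|x|\leq C|\log\eps|$, so
$\alpha_\eps|\nabla\log m|^2\leq(1-\gamma)V_\eps$. Also
$K_\eps|f'(U)|\leq\gamma V_\eps/2$ where $d\geq R_0$, for a fixed large
$R_0$. From the identity
\[
\nabla\phi\cdot\nabla(\phi/m^2)=|\nabla(\phi/m)|^2-|\nabla\log m|^2(\phi/m)^2
\]
we deduce that
\begin{equation}
\label{coercive}
c\|\phi\|_*^2\leq L\phi[\phi/m^2]+C\int_{\{d\leq R_0\}}\phi^2.
\end{equation}
Suppose that $\eps\to0$, $\|\mathcal E\|_{**}\to0$ and
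$\|\phi\|_*+|\lambda|=1$. Along a subsequence $z$ and $\lambda$ converge, and
$\phi(y_i+\cdot)\rightharpoonup\phi_i$ in $H^1_{\rm loc}$. The limits satisfy
$e^{-(1-\gamma)\mu|x|}\phi_i\in H^1$ and
$L_i\phi_i=\sum_l\lambda_{il}Y_l$, where $L_i$ is the linearized operator at
$v_{i,z}$. By~\eqref{asym} we may test with $\de_lv_{i,z}$, and so the limit
of $\lambda$ is $0$. Now use the analogue of~\eqref{coercive} for $L_i$ with
the weight $e^{(1-\gamma)\mu(|x|-R)^+}$, and let $R\to\infty$. This shows
that $\phi_i\in H^1$. By nondegeneracy and orthogonality, $\phi_i=0$.
Then~\eqref{coercive} gives $\|\phi\|_*\to0$, a contradiction.

\vskip3pt
\noindent
{\em Step 3: the reduction.}
Let $\mathcal N(\phi):=K_\eps(f(U+\phi)-f(U)-f'(U)\phi)$. By H\"older's
inequality and the embedding of $H^1$ in $L^{2+\gamma}$,
\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_{**}
\leq C(\|\phi\|+\|\phi'\|)^\gamma\|\phi-\phi'\|_*.
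\]
Moreover $\|\phi\|\leq C\eps^{-1/2}\|\phi\|_*$. The contraction principle
gives a unique $\phi$ with $\|\phi\|_*\leq\eps^{3/4}$, orthogonal to the
$Y_{il}$, such that
\[
\mathcal J'(U+\phi)=\sum_{i,l}\lambda_{il}Y_{il}.
\]
It satisfies $\|\phi\|_*\leq\tilde\eps$ and depends continuously on the
parameters. The matrix of the integrals $\int Y_{jl'}\de_lU_i$ is invertible
for small $\eps$. So $U+\phi$ is a critical point as soon as all the vectors
\[
\mathcal R_i:=\mathcal J'(U+\phi)[\nabla U_i]
=(\mathcal E_1+\mathcal E_2+L\phi-\mathcal N(\phi))[\nabla U_i]
\]
vanish.

\vskip3pt
\noindent
{\em Step 4: expansion of $\mathcal R_i$.}
Since $m\leq e^{(1-\gamma)\mu|x-y_i|}$, we have
$m^{1+\gamma}|\nabla U_i|\leq Ce^{-\gamma^2\mu|x-y_i|}$. Hence
\[
|\mathcal N(\phi)[\nabla U_i]|\leq C\|\phi\|_*^{1+\gamma}=o(\eps).
\]
Next, $\nabla U_i$ solves the frozen linearized equation at $U_i$, and
$|f'(U)-f'(U_i)|\leq Cr_i^\gamma$. As $r_ie^{-\mu|x-y_i|}\leq\tilde\eps$, we
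obtain
\[
|L\phi[\nabla U_i]|\leq C\Big(\tilde\eps
+\big\|(r_ie^{-\mu|x-y_i|})^\gamma\big\|_{L^2}\Big)\|\phi\|_*
\leq\tilde\eps^{1+\gamma/2}=o(\eps).
\]
In $\mathcal E_1[\nabla U_i]$ we may replace $U$ by $U_i$ with an error
$o(\eps)$. Integration by parts then gives
\[
\mathcal E_1[\nabla U_i]=-\eps\nabla\Sigma_i(z)+o(\eps).
\]
For $\mathcal E_2$ we use two consequences of the H\"older continuity of
$f'$, valid for nonnegative arguments:
\begin{gather*}
|f(s+t)-f(s)-f(t)-f'(s)t|\leq C\min\{s,t\}^\gamma\,t,\\
\Big|f\Big(\sum_js_j\Big)-\sum_jf(s_j)\Big|
\leq C\sum_{j<j'}(s_js_{j'})^{(1+\gamma)/2}.
\end{gather*}
Apply the first to $(U_i,r_i)$ and the second to $(U_j)_{j\neq i}$. With
$\Pi:=\sum_{j<j'}U_jU_{j'}$, we get
\[
\big|\mathcal E_2+K(z)f'(U_i)r_i\big|\,|\nabla U_i|\leq C\,\Pi^{1+\gamma/2}.
\]
Since $\Pi\leq\min\{\tilde\eps,Ce^{-2\mu d}\}$, the integral of the right
side is $o(\eps)$. Integrating by parts,
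\[
\mathcal E_2[\nabla U_i]=\sum_{j\neq i}K(z)\int f(U_i)\nabla U_j+o(\eps).
\]
By~\eqref{asym} and dominated convergence, the $j$-th term equals
\[
c(z)b_i(z)b_j(z)\Psi_z(|y_j-y_i|)\Big(\frac{y_j-y_i}{|y_j-y_i|}+o(1)\Big).
\]
This is $o(\eps)$ unless $j=i\pm1$. Setting $\tau_0=\tau_k=0$, we conclude
that
\[
\eps^{-1}\mathcal R_i=\tau_i-\tau_{i-1}-\nabla\Sigma_i(z)+o(1).
\]

\vskip3pt
\noindent
{\em Step 5: conclusion.}
The partial sums of the $\eps^{-1}\mathcal R_i$ converge uniformly to the map
\[
\big(\tau_1-T_1(z),\dots,\tau_{k-1}-T_{k-1}(z),-T_k(z)\big).
\]
All its zeros with $z\in\overline D$ lie in $\mathcal P$. By excision we may
replace $\mathcal O$ with a large ball, and then deform $T_1,\dots,T_{k-1}$
to zero. So its degree in $\mathcal P$ is $\pm\deg(T_k,D,0)\neq0$. For small
$\eps$, therefore, all the $\mathcal R_i$ vanish at some point of
$\mathcal P$, whose first component $z_\eps$ satisfies $T_k(z_\eps)\to0$.

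The critical point $u=U+\phi$ is positive by the maximum principle, and
$\|\phi\|\to0$. Local elliptic estimates give $\phi\to0$ uniformly on
$\{d\leq R\}$, for each $R$. On $\{d>R\}$, $u$ is uniformly small when $R$ is
large and $\eps$ is small, because $-\dvg(\alpha_\eps\nabla u)\leq Cu$ and
its local $L^2$ norms are small. So $\|\phi\|_\infty\to0$, and $u$ solves the
equation with the original $f$.
\end{proof}

Let $\mathfrak E$ be the set of points at which some sequence of solutions
of~\eqref{problem}, bounded in $L^\infty(\R^n)$, concentrates.
Theorem~\ref{necessary} says that $\mathfrak E\subset\mathfrak C_0$. We call
a critical point {\em stable} if it is an isolated zero of the gradient with
nonzero local degree.

\begin{theorem}
\label{sufficient}
Let $v_1,\dots,v_k\in G(z_0)$ be nondegenerate.
\begin{itemize}
\item[(a)] Suppose that $z_0$ is a stable critical point of
$\Sigma_1+\dots+\Sigma_k$, and that $k=1$ or $\nabla\Sigma_i(z_0)\neq0$ for
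some $i$. Then, for all small $\eps$, problem~\eqref{problem} has uniformly
bounded solutions which concentrate at $z_0$ with bounded energy and with
profiles $v_1,\dots,v_k$.
\vskip3pt
\item[(b)] Suppose that $z_0$ is a stable critical point of
$t\Sigma_1+(1-t)\Sigma_2$ for some real $t\in(0,1)$, and that
$\nabla\Sigma_1(z_0)\neq0$. Then $z_0\in\mathfrak E$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) If $k=1$, which is the classical case of a single peak,
condition~\eqref{cone} is void. Let $k\geq2$. Summing~\eqref{force} over the
$v_i$ shows that $\nabla a(z_0)$ is a multiple of $\nabla b(z_0)$. Hence
$\nabla\Sigma_i(z_0)=s_i\nu$ for a unit vector $\nu$, where the $s_i$ have
sum zero and are not all zero. If we arrange them in decreasing order, then
$s_1+\dots+s_i>0$ for $i<k$. So Proposition~\ref{chain} applies in a small
ball centred at $z_0$, and $z_\eps\to z_0$.

(b) Let $\nu$ be the direction of $\nabla\Sigma_1(z_0)$, and let
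$D_h:=B_{1/h}(z_0)$ with $h$ large. Choose integers $0<j_h<k_h$ with
$j_h/k_h$ so close to $t$ that $j_h\nabla\Sigma_1+(k_h-j_h)\nabla\Sigma_2$
has nonzero degree in $D_h$. Take $j_h$ copies of $v_1$ followed by $k_h-j_h$
copies of $v_2$. At a zero $z$ of the total sum, every other partial sum is a
positive multiple of $\nabla\Sigma_1(z)$, so~\eqref{cone} holds. Now choose
$\eps_h<1/h$ so small that the solution given by Proposition~\ref{chain} is
less than $1/h$ outside $B_{2/h}(z_0)$ and has its maximum within $1/h$ of
$\max_i\|v_{i,z_{\eps_h}}\|_\infty$. These solutions are uniformly bounded
and concentrate at $z_0$.
\end{proof}

\begin{corollary}
\label{iff}
Let $\alpha,V,K$ be of class $C^2$ near $z_0$, and let all the elements of
$G(z_0)$ be nondegenerate. Assume that, for $v_1,v_2\in G(z_0)$ and
$t\in[0,1]$, the Hessian of $t\Sigma_1+(1-t)\Sigma_2$ at $z_0$ is invertible
whenever its gradient vanishes there. Then
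\[
z_0\in\mathfrak E\quad\Longleftrightarrow\quad z_0\in\mathfrak C_0.
\]
If $G(z_0)$ is finite up to translations, both conditions are equivalent to
$z_0\in\mathfrak C$.
\end{corollary}
\begin{proof}
One implication is Theorem~\ref{necessary}. Let $z_0\in\mathfrak C_0$.
By~\eqref{force}, the vectors $\nabla_zI_{z_0}(v)$ lie on a line through the
origin. If one of them vanishes, use Theorem~\ref{sufficient}(a) with $k=1$.
Otherwise two of them have opposite directions, and
Theorem~\ref{sufficient}(b) applies.
\end{proof}

\begin{remark}
Some stability hypothesis is needed. If $V=K=1$ and
$\alpha=2+\arctan(x_1^3)$, then $\mathfrak C_0$ contains the hyperplane
$\{x_1=0\}$. However, \eqref{ps} with $X=\zeta(x/R)e_1$ and $R\to\infty$
shows that~\eqref{problem} has no solution.
\end{remark}

\subsection{Concentration away from the critical points of $\Sigma$}
We now show that the hypotheses of Theorem~\ref{sufficient} can be met with
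two different profiles, even when $f(s)/s$ is increasing.

\begin{theorem}
\label{example}
Let $n\geq3$ and $2<\theta<2^*$. There are $A,M>0$ and smooth admissible
coefficients $\alpha,V,K$ such that, for
\[
f(s)=s^{\theta-1}+A(s-M)_+^{\theta-1},
\]
the set $\mathfrak E$ contains a nontrivial segment on which
$0\notin\partial\Sigma$. At the midpoint of the segment there is a
concentrating family with bounded energy and exactly two profiles.
\end{theorem}
\begin{proof}
We shall have $\alpha(0)=V(0)=K(0)=1$. Let $v_1$ be the positive radial $H^1$
solution of $-\Delta v+v=v^{\theta-1}$, which is unique and
nondegenerate~\cite{kwong}. Let $v_1(0)<M<v_1(0)+1$. Then $v_1$ is a
nondegenerate element of $G(0)$, and
\[
f(s)s-\theta F(s)=AM(s-M)_+^{\theta-1}.
\]
Fix $\varphi\in C_c^\infty(\R^n)$ with $\max\varphi>v_1(0)+1$. As
$A\to\infty$, we have $\Sigma(0)\leq\max_tI_0(\varphi(\cdot/t))\to0$,
uniformly in $M$. So, for $A$ larger than some $A_0$, $v_1$ is not a
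ground-state. By uniqueness, every ground-state then exceeds $M$ somewhere.
Lemma~\ref{sigma} gives
\begin{equation}
\label{gap}
\rho^*:=\max_{v\in S(0)}\rho_0(v)<\bar\rho=\rho_0(v_1).
\end{equation}

\noindent
{\em Claim}: for almost every such $(A,M)$, all the ground-states are
nondegenerate.

Consider the $C^1$ map $\mathcal F(v,A,M):=v-(1-\Delta)^{-1}f(v)$, for radial
$v\in H^1(\R^n)$. Its derivative in $v$ is a self-adjoint compact
perturbation of the identity. By uniqueness for the radial initial value
problem, its kernel at a solution has dimension at most one. Suppose that $v$
is a ground-state and that this kernel is spanned by $\phi\neq0$.

Since $f(s)/s$ is increasing, $v$ minimizes $I_0$ on the Nehari manifold, so
it has Morse index one. By Courant's nodal domain theorem, $\phi$ changes
sign at exactly one radius $r_0$. As $v$ is radially decreasing and $v(0)>M$,
\[
\int(v-M)_+^{\theta-2}\big(v-v(r_0)\big)\phi\neq0.
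\]
This integral is a linear combination of $\int\de_Af(v)\phi$ and
$\int\de_Mf(v)\phi$. Hence the full derivative of $\mathcal F$ is onto at
every ground-state.

The zeros of $\mathcal F$ at which the derivative is onto form a separable
$C^1$ surface. Apply Sard's theorem to its projection on the $(A,M)$-plane.
For almost every $(A,M)$, the radial kernel is then trivial at every
ground-state. The other spherical harmonics are treated as usual. In degree
one, the positive function $-v'(r)$ solves the linearized equation, so $0$ is
the lowest eigenvalue and is simple. In higher degrees the operator is
strictly larger, and so has no kernel. This proves the claim.

Fix such a pair $(A,M)$, and choose $v_2\in S(0)$ with $\rho_0(v_2)=\rho^*$.
Take $K=1$ and, near the origin, $V=e^{z_1}$ and $\alpha=e^{2a/n}$, where
\[
a(z)=-\hat\rho z_1+L|z|^2
\]
and $\hat\rho,L$ are to be chosen. Extend $\alpha$ and $V$ to smooth positive
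functions which are constant outside a compact set. By scaling,
$\Sigma_i(z)=e^{a(z)}\Theta_i(z_1)$, where $\Theta_i$ is a positive $C^2$
function independent of $\hat\rho$ and $L$. By~\eqref{force},
$\Theta_i'(0)/\Theta_i(0)=\rho_0(v_i)$. We choose
\[
\hat\rho:=\frac{\Theta_1'(0)+\Theta_2'(0)}{\Theta_1(0)+\Theta_2(0)},
\]
which lies in $(\rho^*,\bar\rho)$ by~\eqref{gap}. Then we take $L$ so large
that $\log(t\Sigma_1+(1-t)\Sigma_2)$ has positive definite Hessian near $0$
for every $t\in[0,1]$.

The origin is a nondegenerate critical point of $\Sigma_1+\Sigma_2$, and
$\nabla\Sigma_1(0)\neq0$. So Theorem~\ref{sufficient}(a) gives the family
with two profiles. For small $|s|$, the vector $\nabla\Sigma_1(se_1)$ is a
positive multiple of $e_1$ and $\nabla\Sigma_2(se_1)$ is a negative one.
Hence $se_1$ is a nondegenerate critical point of $t\Sigma_1+(1-t)\Sigma_2$
for some $t\in(0,1)$, and $se_1\in\mathfrak E$ by
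Theorem~\ref{sufficient}(b).

Finally, by Lemma~\ref{sigma}, every $\xi\in\partial\Sigma(0)$ satisfies
$\xi_1\leq\Sigma(0)(\rho^*-\hat\rho)<0$. Since $\partial\Sigma$ has closed
graph, $0\notin\partial\Sigma(z)$ for all $z$ near $0$.
\end{proof}

In particular, the hypotheses under which $0\in\partial\Sigma(z_0)$ is
obtained in Theorem~\ref{mainth}(d), or in~\cite[Theorem 3.6(c)]{ss}, cannot
be replaced by a bound on the energy.

\vskip8pt
\noindent
One question is left open. For general $p$ and $\beta$, we have shown that
$z_0\in\mathfrak C_0$ only when the energy is bounded or $f$ is a power. Does
Theorem~\ref{necessary} hold for the whole quasi-linear class? Its proof uses
reflections, which are not available for anisotropic $\beta$.

\end{document}
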